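\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\K}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Noetherian criterion for quantum differential operators]
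{A Noetherian criterion for algebras of quantum differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide, for every bicharacter, whether the algebra of quantum differential operators on a polynomial algebra in $n$ indeterminates is Noetherian. The same criterion applies to quantum affine spaces and to twisted algebras of normal affine semigroups, for every bicharacter that makes them quantum commutative. Each facet of the semigroup determines a group of scalars. The algebra is Noetherian precisely when these groups are multiplicatively independent and the grading automorphisms form a finitely generated group. Iyer and Jordan treated one indeterminate with a transcendental parameter, and left open the cases of several indeterminates and of the quantum plane. Away from roots of unity, the answer is negative for the quantum plane, and for the standard quantum $n$-space it is positive exactly when $n$ is odd.
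\end{abstract}

\maketitle

\section{Introduction}

Lunts and Rosenberg \cite{LR} associate an algebra $D_q(R)$ of quantum differential operators with a $\K$-algebra $R$ graded by an abelian group $\Gamma$ and a bicharacter $\beta:\Gamma\times\Gamma\to\K^*$. Iyer and McCune found generators for $D_q(R)$, for particular bicharacters, when $R$ is a polynomial algebra \cite{IM1} or the coordinate algebra of the quantum plane \cite{IM2}. Building on work of Rogalski \cite{R1}, Iyer and Jordan \cite{IJ} proved that $D_q(\K[x])$ is right and left Noetherian when the parameter $q$ is transcendental over $\Q$. They reached the same conclusion for quantum $n$-space with $n\geq3$ and generic parameters. They left the question open for polynomial algebras in two or more indeterminates and for the quantum plane. Our purpose is to give a necessary and sufficient condition that covers all of these algebras and all values of the parameters.

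We take $R$ to be the span, inside a quantum torus, of the monomials whose exponents lie in a rational polyhedral cone, with facets given by $\ell_1\geq0,\dots,\ell_N\geq0$. The grading automorphisms determined by $\beta$ form a group $G$ of characters of the lattice of exponents. We assume that $G$ contains the characters by which the monomials commute past each other. This is no restriction when $R$ is commutative, and it holds for all the quantum spaces and bicharacters just mentioned. Let $G_i$ be the group of those $g\in\K^*$ for which the character $m\mapsto g^{\ell_i(m)}$ lies in $G$. Our main result, Theorem~\ref{main}, is that, in characteristic $0$, \emph{$D_q(R)$ is left Noetherian if and only if it is right Noetherian, if and only if $G$ is finitely generated and every relation $g_1\cdots g_N=1$ with $g_i\in G_i$ consists of roots of unity.}

For $\K[x_1,\dots,x_n]$, with the diagonal bicharacter of \cite{IM1,IJ} and parameters $q_1,\dots,q_n$, the condition is that those $q_i$ that are not roots of unity should be multiplicatively independent. Thus the parameters $(2,3,5)$ give a Noetherian algebra and the parameters $(2,3,6)$ do not. For the quantum plane, $D_q(R)$ is Noetherian only when $q$ is a root of unity. For the algebra with relations $x_ix_j=qx_jx_i$, $i<j$, with its natural bicharacter and $q$ not a root of unity, $D_q(R)$ is Noetherian if and only if $n$ is odd.

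Several ideas in the proof have precedents. Musson \cite{Mu} studied ordinary differential operators on normal affine semigroup algebras, which is the commutative case with $G$ trivial. Our description of the homogeneous components by vanishing conditions, and our passage from affine space to a general cone, follow the pattern of that theory. In one indeterminate the description exhibits $D_q(\K[x])$ as one of the $\Z$-graded rings of Bell and Rogalski \cite{BR}, who prove such rings Noetherian when a certain orbit is critically dense. Versions of their construction in higher rank are introduced in \cite{GRW}. The use of $\Tor$ to control one-sided ideals comes from the work on idealizers of Rogalski \cite{R2}, Sierra \cite{Si} and Reynolds \cite{Re}. Our non-finitely generated ideals are in the spirit of Rogalski's Noetherian algebras with a non-Noetherian tensor product \cite[Section 7]{R2}.

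In several indeterminates the relevant orbit is never critically dense, since each hyperplane $m_i=c$ contains infinitely many of its points. What replaces critical density is a bound on codimension: in a product of $r$ independent factors, a subvariety of codimension at least $r$ misses all the lattice points whose coordinates are all large. We deduce this from Laurent's theorem on exponential-polynomial equations and show that it gives the required vanishing of $\Tor$.

In Section~\ref{prelim} we recall the definitions and identify $D_q(R)$ in terms of exponential polynomials. The criterion is proved in Section~\ref{noeth}. It is applied to polynomial algebras and tensor products in Section~\ref{poly}, and to quantum coordinate algebras in Section~\ref{quantum}.

\section{Preliminaries on quantum differential operators}\label{prelim}

Except in Remark~\ref{charp}, the field $\K$ has characteristic $0$. Let $R$ be a $\Gamma$-graded $\K$-algebra and let $\beta$ be a bicharacter of $\Gamma$. For $\gamma\in\Gamma$, the grading automorphism $\sigma_\gamma$ multiplies a homogeneous element $r$ by $\beta(\gamma,\deg r)$. We identify elements of $R$ with left multiplications and, for $\varphi\in\End_\K(R)$, write
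\[[\varphi,r]_\gamma=\varphi r-\sigma_\gamma(r)\varphi.\]
Put $D_q^{-1}(R)=0$. For $j\geq0$, let $D_q^j(R)$ be the $R$-bimodule generated by the homogeneous $\varphi$ for which there exists $\gamma\in\Gamma$ with $[\varphi,r]_\gamma\in D_q^{j-1}(R)$ for all $r\in R$. The algebra of quantum differential operators is $D_q(R)=\bigcup_jD_q^j(R)$; see \cite{LR} or \cite[Section 2]{IJ}.

\subsection{The base algebras}
\begin{notation}\label{setup}
Let $M=\Z^n$, with standard basis $e_1,\dots,e_n$. Let $T$ be the quantum torus generated by $x_1^{\pm1},\dots,x_n^{\pm1}$ with relations $x_ix_j=q_{ij}x_jx_i$, where $q_{ii}=1=q_{ij}q_{ji}$. It has basis $x^m=x_1^{m_1}\cdots x_n^{m_n}$, $m\in M$. For $a\in M$, define a character $\nu_a:M\to\K^*$ by $x^ax^m=\nu_a(m)x^mx^a$.

Fix a rational polyhedral cone in $\mathbb{R}^n$ with non-empty interior. Let $Q$ be its set of lattice points, so that
\[Q=\{m\in M:\ell_1(m)\geq0,\dots,\ell_N(m)\geq0\},\]
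where there is one surjective linear map $\ell_i:M\to\Z$ for each facet. From now on $R$ is the subalgebra of $T$ spanned by the $x^m$ with $m\in Q$.

In the \emph{coordinate case}, $\ell_i(m)=m_i$ for $1\leq i\leq N$. Then $R$ is the coordinate algebra of quantum $n$-space with $x_{N+1},\dots,x_n$ inverted.
\end{notation}

We use three standard properties of $Q$.
\begin{itemize}
\item[(Q1)] $Q$ is a finitely generated monoid. It contains a basis of $M$, and an element at which every $\ell_i$ is positive.
\item[(Q2)] $Q\cap\ker\ell_i$ generates the group $\ker\ell_i$, and contains an element at which every $\ell_j$ with $j\neq i$ is positive.
\item[(Q3)] Any set of at most three of the $\ell_i$ is linearly independent.
\end{itemize}
The last follows from (Q2), which would force the coefficients of a relation among three of them to have pairwise opposite signs.

\begin{definition}\label{groups}
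Let $G$ be a subgroup of $\Hom(M,\K^*)$. For $g\in\K^*$, write $g^{\ell_i}$ for the character $m\mapsto g^{\ell_i(m)}$. The \emph{facet groups} of $G$ are
\[G_i=\{g\in\K^*:g^{\ell_i}\in G\},\qquad 1\leq i\leq N.\]
They are \emph{independent} if, whenever $g_1\cdots g_N=1$ with $g_i\in G_i$, every $g_i$ is a root of unity.

Suppose that $R$ is graded through a homomorphism $\deg:M\to\Gamma$ and that $\beta$ is a bicharacter of $\Gamma$. The \emph{character group} of $\beta$ is the group $G$ of characters $m\mapsto\beta(\gamma,\deg m)$, $\gamma\in\Gamma$. We say that $R$ is \emph{quantum commutative} for $\beta$ if $\nu_a\in G$ for all $a\in M$.
\end{definition}

\subsection{Exponential polynomials}
Let $G$ be any subgroup of $\Hom(M,\K^*)$ and let $\K[\tau]=\K[\tau_1,\dots,\tau_n]$ be the algebra of polynomial functions on $M$. Let $C$ be the algebra of functions $M\to\K$ generated by $\K[\tau]$ and $G$. For $b\in M$, put $(\theta_bf)(m)=f(m+b)$ and $\Delta_b=\theta_b-1$.

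\begin{lemma}\label{exppoly}
\begin{enumerate}
\item $C=\bigoplus_{\chi\in G}\K[\tau]\chi\simeq\K[\tau]\otimes\K G$.
\item If $f\in C$ vanishes on a translate of a submonoid that generates the group $M$, then $f=0$.
\item Let $f:Q\to\K$ be a function such that $\Delta_bf$ extends to an element of $C$ for every $b\in Q$. Then $f$ extends to an element of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On $\K[\tau]\chi$, each $\theta_b-\chi(b)$ is locally nilpotent. Hence the summands lie in distinct generalized eigenspaces of the shifts.

(2) The shifts of $f$ span a finite-dimensional space, on which $\theta_{-b}$ acts as a polynomial in $\theta_b$. So $f(m+b'-b)$ is a linear combination of the values $f(m+b'+jb)$, $j\geq0$. Now let $b$ and $b'$ range over the submonoid.

(3) Let $b_1,\dots,b_n\in Q$ be a basis of $M$ and let $f_i\in C$ extend $\Delta_{b_i}f$. By (2), $\Delta_{b_j}f_i=\Delta_{b_i}f_j$. We claim that there is $h\in C$ with $\Delta_{b_i}h=f_i$ for all $i$. By (1), we may suppose for this purpose that all the $f_i$ lie in one summand $\K[\tau]\chi$.

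If $\chi(b_i)\neq1$ for some $i$, then $\Delta_{b_i}$ is bijective on this summand and $h=\Delta_{b_i}^{-1}f_i$ will do. If $\chi=1$, take the polynomial given, for $z_1,\dots,z_n\geq0$, by
\[h\Big(\sum_iz_ib_i\Big)=\sum_i\sum_{0\leq z<z_i}f_i(z_1b_1+\dots+z_{i-1}b_{i-1}+zb_i).\]
This proves the claim. Any two points of $Q$ can be moved to a common point by adding elements $b_i$, so $f-h$ is constant on $Q$.
\end{proof}

For $1\leq i\leq N$ and $c\in\Z$, let $P_{i,c}$ be the ideal of those $f\in C$ that vanish on $\ell_i^{-1}(c)$.

\begin{lemma}\label{hyperplane}
The ideal $P_{i,c}$ is generated by $\ell_i-c$ and the elements $g^{\ell_i}-g^c$, $g\in G_i$. If $c\geq0$, it contains every $f\in C$ that vanishes on $Q\cap\ell_i^{-1}(c)$.
\end{lemma}
\begin{proof}
Write $M=\Z u\oplus M_i$, where $M_i=\ker\ell_i$ and $\ell_i(u)=1$. The elements of $G$ that are trivial on $M_i$ are the $g^{\ell_i}$, $g\in G_i$. So, modulo the stated elements, any $f\in C$ is congruent to a sum $\sum p_\chi\chi$ in which the $\chi$ have distinct restrictions to $M_i$ and the $p_\chi$ involve only coordinates on $M_i$. If this sum vanishes on $cu+M_i$, then every $p_\chi$ is zero, by Lemma~\ref{exppoly}(1) for the lattice $M_i$.

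If $c\geq0$ then, by (Q2), $Q\cap\ell_i^{-1}(c)$ contains a translate of $Q\cap M_i$. The second assertion follows from Lemma~\ref{exppoly}(2) for $M_i$.
\end{proof}

\subsection{The algebra $D_q(R)$}
Let $f\in C$ act on $T$ by $x^m\mapsto f(m)x^m$. Then $fx^a=x^a\theta_a(f)$, so
\[B=\bigoplus_{a\in M}x^aC\]
is an $M$-graded subalgebra of $\End_\K(T)$. It is an iterated skew Laurent extension of $C$. Let
\[D=D(Q,G)=\{\varphi\in B:\varphi(R)\subseteq R\}.\]
This is a graded subalgebra of $B$. By Lemma~\ref{exppoly}(2) it acts faithfully on $R$, and we regard it also as a subalgebra of $\End_\K(R)$.

\begin{theorem}\label{identify}
If $R$ is quantum commutative for $\beta$, and $G$ is the character group of $\beta$, then $D_q(R)=D(Q,G)$.
\end{theorem}
\begin{proof}
Let $\rho_a$ be right multiplication by $x^a$. Then $\rho_a=x^a\nu_a^{-1}$, so $x^aC=\rho_aC$. Also $x^b\rho_a$ is a non-zero scalar multiple of $\rho_{a+b}\nu_b$. If $\sigma_\gamma$ acts as $\chi\in G$, then, for $b\in Q$ and any function $f$ on $Q$,
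\begin{equation}\label{comm}
[\rho_af,x^b]_\gamma=x^b\rho_a\,\big(\theta_bf-\chi(b)f\big).
\end{equation}

To prove that $D_q(R)\subseteq D$, it is enough to show that if $\varphi\in\End_\K(R)$ and $[\varphi,r]_\gamma\in D$ for all $r\in R$, then $\varphi\in D$. Replacing $\varphi$ by $\varphi\sigma_\gamma^{-1}$, we may take $\gamma=0$. Write $\varphi(x^m)=\sum_af_a(m)x^mx^a$, with functions $f_a:Q\to\K$. By \eqref{comm}, for each $b\in Q$, every $\Delta_bf_a$ extends to an element of $C$, and all but finitely many of them are zero. As $Q$ is finitely generated, all but finitely many $f_a$ are constant. As $\varphi(1)=\sum_af_a(0)x^a$ is a finite sum, all but finitely many $f_a$ are zero. By Lemma~\ref{exppoly}(3), $\varphi\in D$.

For the reverse inclusion, give $f=\sum p_\chi\chi\in C$ the weight $w(f)=\sum(1+\deg p_\chi)$, summed over the non-zero $p_\chi$. We show by induction on $j\geq-1$ that if $\rho_af\in D$ and $w(f)\leq j+1$, then $\rho_af\in D_q^j(R)$. This is clear if $f=0$. Otherwise choose $\chi$ with $p_\chi\neq0$, and $\gamma$ such that $\sigma_\gamma$ acts as $\chi$. For $b\in Q$, the operator \eqref{comm} lies in $D$ and is a scalar multiple of $\rho_{a+b}f'$, where $f'=\nu_b(\theta_bf-\chi(b)f)$. Since $w(f')<w(f)$, this operator lies in $D_q^{j-1}(R)$. The $x^b$ span $R$ and $\rho_af$ is homogeneous, so $\rho_af\in D_q^j(R)$.
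\end{proof}

\begin{notation}\label{Iab}
For $a,b\in M$, let
\[I(a,b)=\bigcap_{i=1}^N\ \bigcap_{-\ell_i(a)\leq c<-\ell_i(b)}P_{i,c},\]
where an empty intersection is $C$. An operator $x^af$ preserves $R$ if and only if $f(m)=0$ whenever $m\in Q$ and $\ell_i(m)<-\ell_i(a)$ for some $i$. By Lemma~\ref{hyperplane}, and because $\theta_aP_{i,c}=P_{i,c-\ell_i(a)}$, the components of $D$ therefore satisfy
\begin{gather}
D_a=x^aI(0,a)=I(-a,0)x^a,\label{components}\\
D_{b-a}\,x^a=x^bI(a,b),\qquad x^aD_{b-a}=I(-b,-a)x^b.\label{products}
\end{gather}
Thus the graded left ideals of $D$ are the sums $\bigoplus x^aJ_a$ for families of ideals $J_a$ of $C$ with
\begin{equation}\label{left}
J_a\subseteq I(0,a),\qquad I(a,b)J_a\subseteq J_b\qquad(a,b\in M).
\end{equation}
The graded right ideals are the sums $\bigoplus J_ax^a$ for families with
\begin{equation}\label{right}
J_a\subseteq I(-a,0),\qquad I(-b,-a)J_a\subseteq J_b\qquad(a,b\in M).
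\end{equation}
\end{notation}

We shall use two facts about a $\Z^n$-graded ring. First, it is left Noetherian if its graded left ideals are finitely generated \cite{CQ}. Second, if it is left Noetherian, then so is the sum of the components indexed by any subgroup, because a left ideal of that subring is the contraction of its extension. Both facts also hold on the right.

\section{The Noetherian property}\label{noeth}

Until Theorem~\ref{main}, $G$ is a finitely generated subgroup of $\Hom(M,\K^*)$ and $D=D(Q,G)$.

\subsection{Local calculations}
Let $V=\K^*\otimes_\Z\Q$, written additively, and let $V_i=G_i\otimes\Q\subseteq V$. The facet groups are independent if and only if the sum $\sum V_i$ is direct. We view $G\otimes\Q$ as a subspace of $\Hom(M,V)$. The characters $g^{\ell_i}$, $g\in G_i$, span the subspace $V_i\ell_i$.

\begin{notation}\label{local}
Let $\bar\K$ be an algebraic closure of $\K$. Let $\Sigma$ be the symmetric algebra of $(\Hom(M,\Z)\oplus G)\otimes_\Z\bar\K$, and let $\widehat\Sigma$ be its completion at the origin. Write $\log\chi$ for the linear form $\chi\otimes1$. Put
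\[Y_i=V_i\ell_i\otimes_\Q\bar\K\subseteq G\otimes\bar\K,\qquad \fq_i=(\ell_i,Y_i)\subseteq\Sigma.\]
For each $\K$-algebra homomorphism $\xi:C\to\bar\K$, the rules
\[\ell\mapsto\xi(\ell)+\ell\quad(\ell\in\Hom(M,\Z)),\qquad \chi\mapsto\xi(\chi)\exp(\log\chi)\quad(\chi\in G)\]
define a homomorphism $C\to\widehat\Sigma$. Since $\bar\K G$ is a finite product of Laurent polynomial rings, this identifies $\widehat\Sigma$ with the completion of $\bar\K\otimes C$ at the maximal ideal given by $\xi$.

Write $I_\xi$ for the extension to $\widehat\Sigma$ of an ideal $I$ of $C$. By flatness, extension commutes with finite intersections as well as with products. Two ideals are equal if they have the same extension for every $\xi$. By Lemma~\ref{hyperplane},
\begin{equation}\label{Pxi}
(P_{i,c})_\xi=\begin{cases}\fq_i\widehat\Sigma&\text{if }\xi(P_{i,c})=0,\\ \widehat\Sigma&\text{otherwise.}\end{cases}
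\end{equation}
For given $\xi$ and $i$, the first case requires $c=\xi(\ell_i)$, so it occurs for at most one $c$.
\end{notation}

\begin{lemma}\label{linear}
If $S\subseteq\{1,\dots,N\}$ and the sum $\sum_{i\in S}Y_i$ is direct, then $\bigcap_{i\in S}\fq_i=\prod_{i\in S}\fq_i$.
\end{lemma}
\begin{proof}
Choose a basis of $G\otimes\bar\K$ containing a basis of each $Y_i$, $i\in S$. Write an element of $\Sigma$ as $\sum p_yy$, where $y$ runs over the monomials in this basis and $p_y\in\bar\K[\tau]$. It lies in $\fq_i$ if and only if $\ell_i$ divides $p_y$ whenever $y$ involves no variable from $Y_i$. By (Q3), the $\ell_i$ are pairwise non-associate primes. So if the element lies in every $\fq_i$, each term $p_yy$ lies in the product.
\end{proof}

\begin{corollary}\label{capprod}
If the facet groups are independent, then the intersection of the ideals $P_{i,c}$ over any finite set of pairs $(i,c)$ is equal to their product.
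\end{corollary}
\begin{proof}
Evaluating at a point where all the $\ell_i$ are positive, we see that $\sum_iV_i\ell_i$ is direct. Hence $\sum_iY_i$ is direct. Now apply \eqref{Pxi} and Lemma~\ref{linear} for each $\xi$.
\end{proof}

\subsection{Exponential-polynomial equations}
The next result is due to Laurent \cite{L1,L2}; the form given here is recorded in \cite[Theorem 1.2]{Gu}. We write $|z|$ for the maximum norm on $\Z^d$.

\begin{theorem}[Laurent]\label{laurent}
Let $p_1,\dots,p_h\in\C[z_1,\dots,z_d]$, let $\psi_1,\dots,\psi_h$ be characters $\Z^d\to\C^*$, and let $H=\{z\in\Z^d:\psi_1(z)=\dots=\psi_h(z)\}$. There are constants $\kappa,\kappa'$ with the following property. If $0\neq z\in\Z^d$ satisfies $\sum_jp_j(z)\psi_j(z)=0$, and no non-empty proper subsum vanishes, then $|z-z'|\leq\kappa\log|z|+\kappa'$ for some $z'\in H$.
\end{theorem}

The data lie in a finitely generated field, and every such field of characteristic $0$ embeds in $\C$. So the theorem also holds over $\K$.

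\begin{lemma}\label{separated}
Let $\Lambda$ be a free abelian subgroup of $\K^*$ of finite rank, with the maximum norm $\|\cdot\|$ relative to some basis. Let $p_1,\dots,p_h$, $h\geq1$, be non-zero polynomials over $\K$ in one variable. For all sufficiently large integers $t$, we have $\sum_jp_j(t)u_j\neq0$ whenever $u_1,\dots,u_h\in\Lambda$ satisfy $\|u_ju_{j'}^{-1}\|\geq t$ for all $j\neq j'$.
\end{lemma}
\begin{proof}
Suppose that there are vanishing sums of this kind with $t$ arbitrarily large. For large $t$ no term is zero. Passing to minimal vanishing subsums, and to a subsequence, we may assume that $h\geq2$ and that no non-empty proper subsum vanishes. We may also divide by $u_1$, and so assume that $u_1=1$.

Apply Theorem~\ref{laurent} to the unknown $z=(t,u_2,\dots,u_h)$ in the lattice $\Z\times\Lambda^{h-1}$, with $\psi_j(z)=u_j$. Here $H=\Z\times\{1\}$. Let $w=\max_j\|u_j\|$. As $w\geq t$, both $|z|$ and the distance from $z$ to $H$ are equal to $w$. Hence $w\leq\kappa\log w+\kappa'$. This bounds $w$, and therefore $t$, a contradiction.
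\end{proof}

\subsection{Sufficiency in the coordinate case}
Throughout this subsection we are in the coordinate case and the facet groups are independent.

Let $C_i$ be the subalgebra of $C$ generated by $\ell_i$ and the $g^{\ell_i}$, $g\in G_i$. Thus $C_i\simeq\K[\ell_i]\otimes\K G_i$. For $S\subseteq\{1,\dots,N\}$, the $C_i$ with $i\in S$ generate a subalgebra $C_S\simeq\bigotimes_{i\in S}C_i$. It is regular and equidimensional, and $C$ is a free $C_S$-module. For $c\in\Z^S$, let $\fm_c$ be the maximal ideal of $C_S$ given by evaluation at $c$. By Lemma~\ref{hyperplane}, $\fm_cC=\sum_{i\in S}P_{i,c_i}$. We say that a statement holds \emph{for $c\gg0$} if it holds whenever $\min_ic_i$ is sufficiently large.

\begin{proposition}\label{avoid}
Let $|S|=r\geq1$. If $\fa$ is an ideal of $C_S$ that is contained in no prime of height less than $r$, then $\fa\not\subseteq\fm_c$ for $c\gg0$.
\end{proposition}
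\begin{proof}
Let $G_i^0$ be a free complement to the torsion subgroup of $G_i$. By independence, the $G_i^0$, $i\in S$, generate their direct product $\Lambda$ inside $\K^*$. Give $\Lambda$ a basis made up of bases of the $G_i^0$, and let $e$ be its rank. Then $\dim C_S=e+r$, so $\dim C_S/\fa\leq e$.

Fix $j\in S$. The subalgebra generated by $\ell_j$ and all the $g^{\ell_i}$, with $i\in S$ and $g\in G_i^0$, is an affine domain of dimension $e+1$. It cannot embed in $C_S/\fa$. Hence $\fa$ contains an element
\[F_j=\sum_{k=1}^hp_k(\ell_j)\chi_k,\qquad h\geq1,\]
where the $p_k$ are non-zero polynomials and the $\chi_k$ are distinct characters of the form $\prod_{i\in S}g_i^{\ell_i}$ with $g_i\in G_i^0$.

Suppose that $0<c_j=\min_ic_i$. For $k\neq k'$, we have $\chi_k(c)\chi_{k'}(c)^{-1}=\prod_ig_i^{c_i}$ for some $g_i\in G_i^0$, not all equal to $1$. This element of $\Lambda$ has norm at least $c_j$. By Lemma~\ref{separated}, $F_j(c)\neq0$ if $c_j$ is large enough. There are only $r$ choices for $j$, so the result follows.
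\end{proof}

\begin{lemma}\label{tor}
Let $|S|=r\geq1$ and let $W$ be a finitely generated $C$-module. Then $\Tor_r^C(W,C/\fm_cC)=0$ for $c\gg0$.
\end{lemma}
\begin{proof}
Resolve $W$ by finitely generated free $C$-modules, and let $\Omega$ be the $(r-1)$st syzygy, with $\Omega=W$ if $r=1$. As $C$ is free over $C_S$,
\[\Tor_r^C(W,C/\fm_cC)\simeq\Tor_r^{C_S}(W,C_S/\fm_c)\simeq\Tor_1^{C_S}(\Omega,C_S/\fm_c).\]
The set of primes of $C$ at which $\Omega$ is not flat over $C_S$ is closed \cite[Theorem 24.3]{Ma}. Let $\mathfrak{P}_1,\dots,\mathfrak{P}_k$ be its minimal members, and put $\fa=\bigcap_j(\mathfrak{P}_j\cap C_S)$.

If $\fp$ is a prime of $C_S$ of height less than $r$, then $(C_S)_\fp$ has global dimension at most $r-1$, so $\Omega_\fp$ is flat over it. Hence each $\mathfrak{P}_j\cap C_S$ has height at least $r$, and Proposition~\ref{avoid} applies to $\fa$. So, for $c\gg0$, $\Omega$ is flat over $C_S$ at every prime of $C$ that contracts into $\fm_c$. Thus $\Omega_{\fm_c}$ is flat over $(C_S)_{\fm_c}$, and the last $\Tor$ group vanishes.
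\end{proof}

\begin{proposition}\label{transverse}
Let $K$ be an ideal of $C$. For $c\in\Z^N$, put $\Pi_c=P_{1,c_1}\cdots P_{N,c_N}$. Then $K\cap\Pi_c=K\Pi_c$ for $c\gg0$.
\end{proposition}
\begin{proof}
Take the tensor product over $\K$ of the $N$ two-term complexes $C_i\to\K$ given by evaluation at $c_i$. Each of these maps is surjective, so the product has cohomology only in degree $0$, where it is the tensor product of the kernels. Extending scalars to $C$ gives an exact sequence
\[0\to\Pi_c\to C\to L^1\to\dots\to L^N\to0,\qquad L^r=\bigoplus_{|S|=r}C/\fm_{c|_S}C.\]
Split this into short exact sequences $0\to Z^r\to L^r\to Z^{r+1}\to0$, where $Z^1=C/\Pi_c$ and $Z^{N+1}=0$.

Let $W=C/K$. By Lemma~\ref{tor}, for $c\gg0$ we have $\Tor_r^C(W,L^r)=0$ for $1\leq r\leq N$. Hence $\Tor^C_{r+1}(W,Z^{r+1})$ maps onto $\Tor^C_r(W,Z^r)$. By descending induction on $r$,
\[(K\cap\Pi_c)/K\Pi_c\simeq\Tor_1^C(W,Z^1)=0.\qedhere\]
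\end{proof}

\begin{proposition}\label{coordinate}
In the coordinate case, if the facet groups are independent, then $D$ is right and left Noetherian.
\end{proposition}
\begin{proof}
We prove that $D$ is left Noetherian by induction on $N$. If $N=0$, then $D=B$ is an iterated skew Laurent extension of the Noetherian ring $C$.

Let $N\geq1$ and $1\leq i\leq N$. Let $Q'$ be obtained from $Q$ by dropping the $i$th inequality. By induction, $D(Q',G)$ is left Noetherian, and hence so is the sum $A$ of its components with $a_i=0$. By \eqref{components},
\[D^{(i)}:=\bigoplus_{a_i\geq0}D_a=\bigoplus_{j\geq0}x_i^jA.\]
This is a skew polynomial ring over $A$, for the automorphism given by conjugation by $x_i$. So $D^{(i)}$ is left Noetherian.

Let $J=\bigoplus x^aJ_a$ be a graded left ideal of $D$ and put $K=J_0$. By Proposition~\ref{transverse}, there is $d\geq0$ such that $K\cap\Pi_c=K\Pi_c$ whenever all $c_i\geq d$. Let
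\[J^{(i)}=\bigoplus_{a_i\geq-d}x^aJ_a.\]
Right multiplication by $x_i^d$ embeds this left $D^{(i)}$-module in $D^{(i)}$, so it is finitely generated. It remains to show that $J^{(1)},\dots,J^{(N)}$ generate $J$.

Suppose that $a_i<-d$ for all $i\leq N$, and put $c_i=-a_i-1\geq d$. Then $I(a+e_i,a)=P_{i,c_i}$, so
\[J':=\sum_{i=1}^NP_{i,c_i}J_{a+e_i}\subseteq J_a.\]
We claim that $J'=J_a$. Since $I(a,a+e_i)=C$, \eqref{left} gives $J_a\subseteq J_{a+e_i}$. Thus each $P_{i,c_i}$ annihilates $J_a/J'$.

Since $I(a,0)=C$, we also have $J_a\subseteq K$. By Corollary~\ref{capprod}, $I(0,a)=\Pi'\Pi_c$, where $\Pi'=\prod_i\prod_{0\leq j<c_i}P_{i,j}$. Hence $J_a\subseteq K\cap\Pi_c=K\Pi_c$, and
\[\Pi'J_a\subseteq I(0,a)K=P_{1,c_1}I(0,a+e_1)K\subseteq P_{1,c_1}J_{a+e_1}\subseteq J'.\]
So $\Pi'$ also annihilates $J_a/J'$. But $P_{i,j}+P_{i,c_i}=C$ for $j\neq c_i$, so $\Pi'+\sum_iP_{i,c_i}=C$. This proves the claim.

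By \eqref{products}, the claim says that $x^aJ_a$ is generated by the components of $J$ of degrees $a+e_1,\dots,a+e_N$. By induction on $-(a_1+\dots+a_N)$, it lies in the left ideal generated by the $J^{(i)}$. Thus $J$ is finitely generated, and $D$ is left Noetherian.

Finally, let $u=e_1+\dots+e_N$. The automorphism of $C$ sending $f(m)$ to $f(-m-u)$ takes $P_{i,c}$ to $P_{i,-c-1}$, and hence $I(a,b)$ to $I(-b,-a)$. By \eqref{left} and \eqref{right}, the lattices of graded left ideals and of graded right ideals are isomorphic. So $D$ is right Noetherian.
\end{proof}

\subsection{Sufficiency for an arbitrary cone}

\begin{proposition}\label{sufficient}
For any $Q$, if the facet groups are independent, then $D$ is right and left Noetherian.
\end{proposition}
\begin{proof}
Adjoin central Laurent variables $y_1,\dots,y_N$ to $T$, giving a quantum torus $\widetilde T$ with lattice $M\times\Z^N$. Let $\widetilde Q=M\times\N^N$, and let $\widetilde G$ consist of the characters
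\[(m,z)\mapsto\chi(m)g_1^{z_1}\cdots g_N^{z_N},\qquad\chi\in G,\ g_i\in G_i.\]
Up to the order of the variables this is a coordinate case, and its facet groups are $G_1,\dots,G_N$. So $\widetilde D=D(\widetilde Q,\widetilde G)$ is right and left Noetherian, by Proposition~\ref{coordinate}.

Put $\ell=(\ell_1,\dots,\ell_N)$ and $\iota(m)=(m,\ell(m))$. The subalgebra $E=\bigoplus_{a\in M}\widetilde D_{\iota(a)}$ is also right and left Noetherian. It preserves the copy of $T$ embedded in $\widetilde T$ by $x^m\mapsto x^my^{\ell(m)}$. Restriction to this copy is a homomorphism $E\to B$, given by
\[x^ay^{\ell(a)}f\mapsto x^a(f\circ\iota).\]
The map $f\mapsto f\circ\iota$ takes $\widetilde C$ onto $C$. By Lemma~\ref{hyperplane}, it takes $\widetilde P_{i,c}$ onto $P_{i,c}$. By Corollary~\ref{capprod}, applied in both $\widetilde C$ and $C$, it takes $\widetilde I(0,\iota(a))$ onto $I(0,a)$. Hence $D$ is a homomorphic image of $E$.
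\end{proof}

\subsection{Necessity}

\begin{lemma}\label{circuit}
Let $S\subseteq\{1,\dots,N\}$ be minimal such that $\sum_{i\in S}V_i$ is not direct. Then $\sum_{i\in S}Y_i$ is direct, and it intersects $Y_j$ trivially for each $j\notin S$.
\end{lemma}
\begin{proof}
It suffices to prove the same for the rational subspaces $V_i\ell_i$. Clearly $|S|\geq2$. By minimality, if a relation between elements of the $V_i$, $i\in S$, has one zero term, then all its terms are zero.

Suppose that $\sum_{i\in S}v_i\ell_i=v\ell_j$, where $j\notin S$, $v_i\in V_i$ and $v\in V_j$. Given $k\in S$, choose $k'\in S\setminus\{k\}$. By (Q3), there is $m\in M$ with $\ell_j(m)=\ell_{k'}(m)=0$ and $\ell_k(m)\neq0$. The relation $\sum_{i\in S}\ell_i(m)v_i=0$ has a zero term, so $v_k=0$. This proves the second assertion. The same argument, with $j$ omitted, proves the first.
\end{proof}

\begin{proposition}\label{necessary}
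If the facet groups are not independent, then $D$ is neither right nor left Noetherian.
\end{proposition}
\begin{proof}
Let $S$ be as in Lemma~\ref{circuit} and let $r=|S|$. There is a relation $\sum_{i\in S}v_i=0$ with $0\neq v_i\in V_i$ for all $i\in S$. Choose $m_0\in M$ at which all of $\ell_1,\dots,\ell_N$ are positive. Taking a suitable common multiple of the elements $v_i/\ell_i(m_0)$, we obtain $g_i\in G_i$, of infinite order, with $\prod_{i\in S}g_i^{\ell_i(m_0)}=1$.

For $i\in S$, put $u_i=\ell_i/\ell_i(m_0)$ and $s_i=\log(g_i^{\ell_i})$, so that $0\neq s_i\in Y_i$. Define ideals
\begin{align*}
K&=\Big(u_i-u_{i'}\ (i,i'\in S),\ \ \prod_{i\in S}g_i^{\ell_i}-1\Big)\subseteq C,\\
\fk&=\Big(u_i-u_{i'}\ (i,i'\in S),\ \ \sum_{i\in S}s_i\Big)\subseteq\Sigma,
\end{align*}
and let $\fq=\bigcap_{i=1}^N\fq_i$. We first show that
\begin{equation}\label{nontransverse}
\fk\cap\fq\neq\fk\fq.
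\end{equation}

Let $\fp=\sum_{i\in S}\fq_i$. This ideal contains $\fk$. It is generated by linear forms, so its powers are $\fp$-primary. Consider
\[\delta=\sum_{i\in S}s_i\prod_{i'\in S\setminus\{i\}}u_{i'}.\]
Modulo $\fk$, all the $u_i$ are equal and $\sum s_i=0$, so $\delta\in\fk$. Also $\delta\in\prod_{i\in S}\fq_i$. By Lemma~\ref{circuit}, the $s_i$ are linearly independent. So $\delta$ is a non-zero form of degree $r$, and $\delta\notin\fp^{r+1}$.

Let $Z=\{j:V_j=0\}$, which is disjoint from $S$, and let $h=\prod_{j\in Z}\ell_j$. For $j\notin S\cup Z$, choose $0\neq w_j\in Y_j$. By Lemma~\ref{circuit}, $w_j\notin\fp$. Let $w$ be the product of the $w_j$. Then $hw\delta\in\fk\cap\fq$. On the other hand, Lemma~\ref{linear}, applied to $S\cup Z$, gives $\fq\subseteq h\prod_{i\in S}\fq_i$, so $\fk\fq\subseteq h\fp^{r+1}$. If $hw\delta$ were in $\fk\fq$, we would have $w\delta\in\fp^{r+1}$ and hence $\delta\in\fp^{r+1}$. This proves \eqref{nontransverse}.

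For $z\in\Z$, let $\xi$ be evaluation at $zm_0$ and let $O_z=\bigcap_{i=1}^NP_{i,z\ell_i(m_0)}$. The generators of $K$ vanish at $zm_0$, and $K_\xi=\fk\widehat\Sigma$. By \eqref{Pxi}, $(O_z)_\xi=\fq\widehat\Sigma$. Distinct homogeneous ideals of $\Sigma$ remain distinct in $\widehat\Sigma$, so
\begin{equation}\label{nontransverse2}
(K\cap O_z)_\xi\not\subseteq(KO_z)_\xi.
\end{equation}

Now consider the graded left ideal $J=D\cap BK$, for which $J_a=K\cap I(0,a)$. Suppose that it is generated by its components with degrees in a finite set $\Phi$. Take $z>0$ large and $a=-(z+1)m_0$. For all $b\in\Phi$ and all $i$, we have $-\ell_i(b)\leq z\ell_i(m_0)<-\ell_i(a)$, so $I(b,a)\subseteq O_z$. By \eqref{products},
\[J_a=\sum_{b\in\Phi}I(b,a)J_b\subseteq KO_z.\]
But $I(0,a)_\xi=(O_z)_\xi$ by \eqref{Pxi}, so $(J_a)_\xi=(K\cap O_z)_\xi$. This contradicts \eqref{nontransverse2}.

On the right, take $J=D\cap KB=\bigoplus J_ax^a$, for which $J_a=K\cap I(-a,0)$. Suppose again that it is generated in degrees in a finite set $\Phi$. Take $z<0$ with $|z|$ large, and $a=zm_0$. For all $b\in\Phi$ and all $i$, we have $\ell_i(a)=z\ell_i(m_0)<\ell_i(b)$, so $I(-a,-b)\subseteq O_z$. Hence $J_a=\sum_{b\in\Phi}I(-a,-b)J_b\subseteq KO_z$, whereas $(J_a)_\xi=(K\cap O_z)_\xi$. This gives the same contradiction.
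\end{proof}

\begin{theorem}\label{main}
Let $R$ be as in Notation~\ref{setup}, graded through a homomorphism $M\to\Gamma$, and let $\beta$ be a bicharacter of $\Gamma$ for which $R$ is quantum commutative. Let $G$ be the character group of $\beta$. The following are equivalent.
\begin{enumerate}
\item $D_q(R)$ is left Noetherian.
\item $D_q(R)$ is right Noetherian.
\item $G$ is finitely generated and its facet groups $G_1,\dots,G_N$ are independent.
\end{enumerate}
The same equivalence holds for $D(Q,G)$, for any subgroup $G$ of $\Hom(M,\K^*)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{identify}, it is enough to consider $D(Q,G)$. If this is Noetherian on either side, then so is its degree zero component $C\simeq\K[\tau]\otimes\K G$, and so $G$ is finitely generated. The rest is Propositions~\ref{sufficient} and~\ref{necessary}.
\end{proof}

\begin{remark}\label{charp}
If $\K$ has characteristic $p>0$ and $n\geq1$, then $D_q(R)$ is never right or left Noetherian, whatever the bicharacter. Indeed, let $f:M\to\K$ factor through $M/p^eM$. The augmentation ideal of the group algebra of $M/p^eM$ is nilpotent, so all sufficiently long products of operators $\Delta_b$ kill $f$. Since $[f,x^b]_0=x^b\Delta_bf$, it follows by induction that $f\in D_q(R)$. The indicator functions of the sets $\{m:m_1\equiv p^e\bmod p^{e+1}\}$, $e\geq0$, then form an infinite family of non-zero orthogonal idempotents.
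\end{remark}

\section{Quantum differential operators on polynomial algebras}\label{poly}

A commutative $R$ is quantum commutative for every bicharacter, so Theorem~\ref{main} always applies to it. By the theorem, we need not distinguish between right and left Noetherian from now on.

\begin{corollary}\label{polycor}
Let $R=\K[x_1,\dots,x_N,x_{N+1}^{\pm1},\dots,x_n^{\pm1}]$, with its $\Z^n$-grading, and let $\beta$ be any bicharacter of $\Z^n$. Then $D_q(R)$ is Noetherian if and only if the groups
\[G_i=\{\beta(a,e_i):a\in\Z^n,\ \beta(a,e_j)=1\text{ for all }j\neq i\},\qquad1\leq i\leq N,\]
are independent.

In particular, suppose that $\beta(e_i,e_i)=q_i\in\K^*$ and $\beta(e_i,e_j)=1$ for $i\neq j$. Then $D_q(R)$ is Noetherian if and only if those of $q_1,\dots,q_N$ that are not roots of unity are multiplicatively independent.
\end{corollary}
\begin{proof}
The character group is finitely generated, and the displayed groups are its facet groups. In the diagonal case, $G_i$ is generated by $q_i$.
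\end{proof}

For $n=N=1$, this says that $D_q(\K[x])$ is Noetherian for every $q\in\K^*$, which includes the main theorem of \cite{IJ}. For $n\geq2$, it answers the question raised at the end of \cite[Section 3]{IJ}. Both outcomes occur with transcendental parameters: the algebra is Noetherian if $q_1,\dots,q_N$ are algebraically independent, and is not if two of them are equal.

\begin{example}
The diagonal case extends to any cone. Let $R$ be commutative, grade it by $(\ell_1,\dots,\ell_N):M\to\Z^N$, and take the diagonal bicharacter of $\Z^N$ with parameters $q_1,\dots,q_N$. Then $G$ is generated by the $q_i^{\ell_i}$, and $q_i\in G_i$. So $D_q(R)$ can be Noetherian only if the $q_i$ of infinite order are multiplicatively independent.

Conversely, suppose that they are, and that $g^{\ell_i}=\prod_jq_j^{b_j\ell_j}$. Evaluating at the element provided by (Q2) shows that $b_j=0$ whenever $j\neq i$ and $q_j$ has infinite order. So $V_i$ is spanned by the image of $q_i$, and $D_q(R)$ is Noetherian.
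\end{example}

\begin{corollary}\label{tensor}
The algebra $D(Q,G)\otimes_\K D(Q',G')$ is Noetherian if and only if $G$ and $G'$ are finitely generated and their facet groups, taken together, are independent. In particular, $D(Q,G)\otimes_\K D(Q,G)$ is Noetherian if and only if $G$ is finitely generated and every $G_i$ is finite.
\end{corollary}
\begin{proof}
By \eqref{components} and Lemma~\ref{hyperplane}, the tensor product is $D(Q\times Q',G\times G')$, formed in the tensor product of the two quantum tori. Its facet groups are those of the two factors.
\end{proof}

\begin{corollary}
For each $n\geq2$, there are finitely presented simple Noetherian domains $A_1,\dots,A_n$ over $\C$ such that the tensor product of any $n-1$ of them is right and left Noetherian, while $A_1\otimes\dots\otimes A_n$ is neither.
\end{corollary}
\begin{proof}
Let $q_1,\dots,q_{n-1}$ be algebraically independent over $\Q$, and let $q_n=q_1\cdots q_{n-1}$. Take $A_i=D_{q_i}(\C[x])$. As $q_i$ is transcendental, $A_i$ is a finitely presented simple domain \cite{IM1,IJ}. Any $n-1$ of the $q_i$ are multiplicatively independent, but all $n$ are not. Now apply Corollary~\ref{tensor}.
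\end{proof}

\section{Quantum coordinate algebras}\label{quantum}

\subsection{The quantum plane}
Let $R=\K\langle x,y\rangle/(xy-qyx)$. Each of the three bicharacters considered in \cite[Section 4.1]{IJ}, including that of \cite{IM2}, has the same character group. It is generated by $\sigma_1=q^{\tau_1}$ and $\sigma_2=q^{\tau_2}$. Thus $R$ is quantum commutative, both facet groups are generated by $q$, and Theorem~\ref{main} gives the following.

\begin{corollary}
The algebra of quantum differential operators on the quantum plane is Noetherian if and only if $q$ is a root of unity.
\end{corollary}

\begin{example}
When $q$ is not a root of unity, the obstruction can be seen directly. Let $K=(\tau_1-\tau_2,\sigma_1-\sigma_2)$ and, for $c\geq0$, let
\[\delta_c=(\tau_1-c)(\sigma_2-q^c)-(\tau_2-c)(\sigma_1-q^c)\in K\cap P_{1,c}P_{2,c}.\]
The operator
\[x^{-c-1}y^{-c-1}\,\delta_c\prod_{0\leq j<c}(\tau_1-j)(\tau_2-j)\]
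lies in the left ideal $D\cap BK$. Its coefficient vanishes to order exactly $2$ at $(\tau_1,\sigma_1,\tau_2,\sigma_2)=(c,q^c,c,q^c)$. In the same degree, everything generated by the components with $a_1,a_2\geq-c$ has its coefficient in $KP_{1,c}P_{2,c}$, and so vanishes there to order at least $3$. Hence no finite set generates this left ideal.
\end{example}

\subsection{Higher quantum coordinate algebras}
In the coordinate case, the \emph{natural} bicharacter of \cite{IJ} is given by $\beta(e_i,e_j)=q_{ij}$. Then $\beta(a,m)=\nu_a(m)$, so $R$ is quantum commutative for all values of the $q_{ij}$. Hence $D_q(R)$ is Noetherian if and only if the groups $G_i$ displayed in Corollary~\ref{polycor} are independent.

Suppose, for instance, that $n\geq3$ and that the $q_{ij}$, $i<j$, are multiplicatively independent. Then $\nu_a(e_j)=1$ forces $a\in\Z e_j$. Using two values of $j$, we see that every $G_i$ is trivial. This recovers the Noetherian property proved for generic parameters in \cite[Section 4.3]{IJ}. With a single parameter the outcome is as follows.

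\begin{corollary}
Let $q\in\K^*$ have infinite order and let $q_{ij}=q^{c_{ij}}$, where $(c_{ij})$ is a skew-symmetric integer matrix. Let $R$ be the coordinate algebra of quantum $n$-space, with the natural bicharacter. Then $D_q(R)$ is Noetherian if and only if at most one of $e_1,\dots,e_n$ lies in the rational row space of $(c_{ij})$.

In particular, for the relations $x_ix_j=qx_jx_i$, $i<j$, the algebra $D_q(R)$ is Noetherian if and only if $n$ is odd.
\end{corollary}
\begin{proof}
Each $G_i$ is a subgroup of $\langle q\rangle$, and it is non-trivial precisely when $e_i$ lies in the row space. Such subgroups are independent if and only if at most one of them is non-trivial.

Now let $c_{ij}=1$ for $i<j$. Subtracting consecutive rows shows that a vector $z$ in the kernel satisfies $z_{i+1}=-z_i$, and the first row then requires $z_2+\dots+z_n=0$. If $n$ is even, the kernel is zero and the row space contains every $e_i$. If $n$ is odd, the kernel is spanned by $(1,-1,\dots,-1,1)$. No $e_i$ is orthogonal to this vector, so none lies in the row space.
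\end{proof}

\begin{remark}
Theorem~\ref{main} does not cover a noncommutative $R$ with a bicharacter whose character group omits some $\nu_a$. The proof of Theorem~\ref{identify} does not apply in that situation, and we have not determined when $D_q(R)$ is then Noetherian.
\end{remark}

\end{document}
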